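\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calf}{{\mathcal F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FPSH}{\calf\text{-}\mathrm{PSH}}
\newcommand{\FCPSH}{\calf\text{-}\mathrm{CPSH}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Weak and strong $\calf$-plurisubharmonicity]{Weak and strong plurifine plurisubharmonicity and the Monge-Amp\`ere operator along currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ we construct a bounded weakly plurifinely plurisubharmonic function on a plurifine domain in $\CC^n$ that is not strongly plurifinely plurisubharmonic on that domain. We also determine exactly where a finite weakly plurifinely plurisubharmonic function can be approximated uniformly by plurisubharmonic functions. Although approximation can fail, positivity survives: mixed Monge-Amp\`ere products of such functions with any closed positive current are plurifinely locally well defined and positive.
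\end{abstract}
\maketitle

\section{Introduction}

Let $\calf$ denote the plurifine topology, the coarsest one in which plurisubharmonic functions are continuous. A function on an $\calf$-open set $U\subset\CC^n$ is \emph{weakly $\calf$-plurisubharmonic} if it is $\calf$-upper semicontinuous and, on each fine component of the intersection of $U$ with a complex line, is finely subharmonic or $\equiv-\infty$. We drop the word ``weakly'' and write $\FPSH(U)$ for this class. Topological terms without the prefix $\calf$ are Euclidean.

There are two classes defined by approximation. A function is \emph{$C$-strongly $\calf$-plurisubharmonic}, or in $\FCPSH(U)$, if every point has a compact $\calf$-neighborhood $K$ on which it is a uniform limit of continuous plurisubharmonic functions defined near $K$. It is \emph{strongly $\calf$-plurisubharmonic} on $U$ if it is the pointwise limit of a decreasing net in $\FCPSH(U)$, cf.~\cite[Definition 2.2]{EFW}, \cite[Definition 2.16]{EKW}. Strong implies weak, and for $n=1$ the converse holds. For $n\ge2$ the converse was left open in \cite{EFW}, \cite{Wie} and \cite{EKW}.

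El Kadiri and Wiegerinck proved that $f\in\FPSH(U)$ is $C$-strongly $\calf$-plurisubharmonic outside a pluripolar set, and deduced that $(dd^cf)^n$ is a positive measure if $f$ is finite \cite[Theorems 2.17 and 4.6]{EKW}. Later approximation theorems, such as that of \cite{TVH}, concern increasing sequences and convergence almost everywhere. The present paper is about what happens on the exceptional pluripolar set.

In Section \ref{sec2} we identify this set. It consists of the points that have no $\calf$-neighborhood on which $f$ is continuous, and it can be nonempty even for plurisubharmonic $f$. This answers Question 1 of \cite{EW2} affirmatively, once the neighborhood is allowed to shrink, and Question 2 negatively.

Section \ref{sec3} contains our main result, Theorem \ref{main}: \emph{weak does not imply strong when $n\ge2$}. The counterexample is bounded, and no bound is imposed on the approximating net. Remark \ref{local} describes a localized form of the question that we do not settle.

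In Section \ref{sec4} we prove that $dd^cf_1\wedge\dots\wedge dd^cf_p\wedge T$ is positive for finite $f_k\in\FPSH(U)$ and \emph{every} closed positive current $T$. The theorem of El Kadiri and Wiegerinck is the case $T=1$, $p=n$. A general $T$ may be carried by the exceptional set, so this set can no longer be discarded.

We use the following known facts.
\begin{itemize}
\item[(F1)] The sets $B\cap\{\phi>c\}$, with $\phi$ plurisubharmonic on a ball $B$, form a base of $\calf$. Every $\calf$-neighborhood contains a compact one. The topology $\calf$ is locally connected, and any union of $\calf$-open sets differs from a countable subunion by a pluripolar set \cite{BT2, EW1}.
\item[(F2)] Membership in $\FPSH$ is an $\calf$-local property. On Euclidean open sets, locally bounded $\calf$-plurisubharmonic functions are plurisubharmonic. Every $f\in\FPSH(U)$ is $\calf$-continuous, and if $f$ is finite it is $\calf$-locally a difference of bounded plurisubharmonic functions on a ball \cite[Theorem 2.4, Proposition 2.14]{EFW}.
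\item[(F3)] If $f$ is the supremum of a uniformly bounded family in $\FPSH(U)$, then its $\calf$-upper semicontinuous regularization $f^*$ is in $\FPSH(U)$, and $\{f<f^*\}$ is pluripolar \cite[Theorem 3.9]{EFW}.
\item[(F4)] If $f\in\FPSH(U)$ is finite, every point outside some pluripolar set has an $\calf$-neighborhood on which $f$ is continuous \cite[Theorem 3.3, Remark 3.4]{EW2}.
\end{itemize}
Measure on a circle is always normalized to total mass $1$.

\section{Uniform approximation and the Brelot property}\label{sec2}

\begin{lemma}\label{circles}
Let $W$ be a compact $\calf$-neighborhood of $z$. As $r\to0$, the measure of $\{\theta: z+re^{i\theta}v\notin W\}$ tends to $0$, uniformly for $|v|\le2$. In particular $W$ has Lebesgue density $1$ at $z$.
\end{lemma}

\begin{proof}
Let $z\in B\cap\{\phi>c\}\subset W$, and let $m_r$ be the maximum of $\phi$ on $\overline{B(z,2r)}$. On the circle, $m_r-\phi$ is nonnegative and has mean at most $m_r-\phi(z)$, which tends to $0$. At points outside $W$ it is at least $\phi(z)-c$.
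\end{proof}

The next lemma is the gluing device of \cite[Theorem 3.1]{EW2}.

\begin{lemma}\label{glue}
Let $\phi$ be plurisubharmonic on an open set $G$, let $V=G\cap\{\phi>a\}$, and let $C,\eta>0$. Suppose that $g\in\FPSH(V)$ satisfies $\beta-C\eta/2\le g\le\beta$. Put $c_0=\beta+C(a+\eta/2)$ and
\[
u=\max(g+C\phi,c_0)\ \text{ on }V,\qquad u=c_0\ \text{ on }G\setminus V.
\]
Then $u$ is plurisubharmonic on $G$, and $u=g+C\phi$ where $\phi\ge a+\eta$.
\end{lemma}

\begin{proof}
We have $u=c_0$ on $G\cap\{\phi<a+\eta/2\}$. This set and $V$ form an $\calf$-open cover of $G$, so (F2) applies. Where $\phi\ge a+\eta$ we have $g+C\phi\ge c_0$.
\end{proof}

For finite $f\in\FPSH(U)$, let $E(f)$ be the set of points at which the \emph{Brelot property} fails, that is, which have no $\calf$-neighborhood on which $f$ is continuous. It is $\calf$-closed in $U$, and pluripolar by (F4).

\begin{theorem}\label{brelot}
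Let $f\in\FPSH(U)$ be finite. Then $U\setminus E(f)$ is the largest $\calf$-open subset of $U$ on which $f$ is $C$-strongly $\calf$-plurisubharmonic.
\end{theorem}

\begin{proof}
Uniform limits of continuous functions are continuous, so no such subset meets $E(f)$.

Conversely, let $f$ be continuous on a compact $\calf$-neighborhood $K\subset U$ of $z$. By (F1), after normalizing and truncating, there is a plurisubharmonic $\phi$ on a ball $B(z,r)$ with
\[
-1\le\phi\le0,\qquad \phi(z)>-\tfrac12,\qquad O:=\{\phi>-1\}\subset K.
\]
Then $K'=\overline{B(z,r/2)}\cap\{\phi\ge-\frac12\}$ is a compact $\calf$-neighborhood of $z$. Given $\lambda>0$, choose $\eps<r/6$ such that $f$ oscillates by at most $\lambda/4$ on $K\cap B(x,3\eps)$ for every $x\in K'$. Lemma \ref{glue}, with $a=-1$, $\eta=\frac12$ and $C=\lambda$, gives a plurisubharmonic $u_x$ on $B(x,3\eps)$ such that
\begin{equation}\label{ux}
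u_x=f+\lambda\phi\quad\text{on } B(x,3\eps)\cap\{\phi\ge-\tfrac12\}.
\end{equation}
Define
\[
g(y)=\sup\{f(y')+\lambda\phi(y'):\ y'\in O,\ |y'-y|\le2\eps\}.
\]
Let $x\in K'$ and $y\in B(x,\eps)$. The point $x$ competes in this supremum, and $f(x)+\lambda\phi(x)$ is at least the constant $c_0$ used for $u_x$. Hence $g(y)=\max_{|b|\le2\eps}u_x(y+b)$. So $g$ is plurisubharmonic on $B(x,\eps)$, and $|g-f(x)|\le\lambda/2$ there. Convolving $g$ with a kernel of small support yields a smooth plurisubharmonic function near $K'$ that is within $\lambda/2$ of $f$ on $K'$.
\end{proof}

This reproves \cite[Theorem 2.17]{EKW} for finite $f$, without Dirichlet spaces. A classical type of homogeneous function shows that the exceptional set is needed.

\begin{prop}\label{example}
The plurisubharmonic function
\[
u(\zeta,w)=\prod_{j\ge1}|w-2^{-j}\zeta|^{2^{-j}}
\]
on $\CC^2$ has $E(u)=\{0\}$. Moreover, $\FCPSH(\CC^2)$ is not closed under uniform convergence.
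\end{prop}

\begin{proof}
We have $u(\zeta,2^{-j}\zeta)=0$ and $u(\zeta,0)=|\zeta|/4$. Let $W$ be a compact $\calf$-neighborhood of $0$. For small $r$, Lemma \ref{circles} and Fatou's lemma give a $\theta$ such that $re^{i\theta}(1,2^{-j})\in W$ for infinitely many $j$. The limit point $(re^{i\theta},0)$ lies in $W$, and $u|_W$ is discontinuous there. So $0\in E(u)$.

Near $(0,w)$ with $w\ne0$, the function $u$ is continuous. For $\zeta\neq0$ we write $u=|\zeta|\,u(1,w/\zeta)$ and use the Brelot property of subharmonic functions in the plane. Thus $E(u)=\{0\}$.

Finally, $\max(u,1/k)$ is constant near $0$, so it lies in $\FCPSH(\CC^2)$ by Theorem \ref{brelot}. These functions converge uniformly to $u$.
\end{proof}

The last assertion disproves the hypothesis considered in \cite[Remark 2.12]{EFW}.

\section{An $\calf$-plurisubharmonic function that is not strongly $\calf$-plurisubharmonic}\label{sec3}

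Let $D=\{(\zeta,w)\in\CC^2:|\zeta|<\frac18,\ |w|<\frac18\}$. Call a function \emph{$\calf$-locally upper semicontinuous} if every point has an $\calf$-neighborhood on which it is upper semicontinuous in the Euclidean sense. Every function in $\FCPSH$ has this property.

\begin{theorem}\label{main}
There exist a plurisubharmonic $\psi\le0$ on $D$, with $U=\{\psi>-1\}$ nonempty, and $f^*\in\FPSH(U)$ with $0\le f^*\le1$, such that the following holds. Let $B\subset D$ be a ball, let $a\ge-1$, and suppose that $V=B\cap\{\psi>a\}$ is nonempty. Then $f^*|_V$ is not the limit of a decreasing net of $\calf$-locally upper semicontinuous functions in $\FPSH(V)$. In particular $f^*$ is not strongly $\calf$-plurisubharmonic on $V$ or on $U$.
\end{theorem}

The idea is as follows. We arrange that $f^*$ is raised by $\delta/2$ on infinitely many thin tubes crossing a thin vertical strip, while $\psi$ drops by only $6\delta$ in the strip, however many tubes there are. Seen from a point that lies in infinitely many of these tubes, such a jump cannot be copied by an $\calf$-locally upper semicontinuous function once the scale is small. The jumps are small, but an argument with nested balls makes them add up. That last step is in the spirit of Erd\H os's argument in \cite{Er}.

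We proceed in steps $k=1,2,\dots$, each of which is either a \emph{strip} or a \emph{tube}. Step $k$ produces a point $b_k=(\zeta_k,w_k)\in D$, an affine function $L_k$, positive numbers $\delta_k,\mu_k,\eps_k,r_k$, and a function $\psi_k$ that is continuous on $\overline D$ and plurisubharmonic on $D$. We start from $\psi_0=0$, $\mu_0=\frac12$, $r_0=1$.

For a strip $c$ we have $L_c=\zeta-\zeta_c$ and $\delta_c\in\{2^{-4},2^{-5},\dots\}$. We put
\[
s_c=\eps_c\log|L_c|,\qquad I_c=D\cap\{s_c<-4\},\qquad \Gamma_c=\{s_c=-3\}.
\]
A tube $i$ belongs to an earlier strip $c$. It has $b_i\in I_c$, $\delta_i=\delta_c$, and
\[
L_i=w-w_i-t_i(\zeta-\zeta_i),\qquad |t_i|<1.
\]
In both cases $|L_k|\le\frac12$ on $\overline D$. We shall arrange that $\mu_k\le\mu_{k-1}$, $r_k\le r_{k-1}/2$, and
\begin{gather}
|t_k-t_i|\ge\mu_i\quad\text{for all tubes } i<k,\label{sep}\\
|L_k-L_i|\ge2\mu_i\ \text{ on }\Gamma_c\quad\text{for tubes $i<k$ of the strip } c,\label{edge}\\
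\eps_k|\log(\mu_kr_{k-1})|\le2^{-k-2}\delta_k,\label{small}\\
\eps_k\log|L_k(b_l)|\ge-2^{-k}\quad\text{for } l<k,\label{protect}\\
|\psi_k(x)-\psi_k(y)|\le2^{-k}\quad\text{if } |x-y|\le3r_k.\label{mod}
\end{gather}

\smallskip\noindent\emph{The functions attached to a strip.}
Fix a strip $c$, and write $s=s_c$, $\delta=\delta_c$, $d_0=\delta\max(s,-2)$. For each tube $i$ of $c$ we take a large number $N=N_i$ such that $N\delta\eps_c$ is an integer, and put
\[
d_i=\frac1N\log\Big(\tfrac12\big|L_c^{N\delta\eps_c}L_i-e^{-2N\delta}\big|\Big),\qquad h_i=\delta s-d_i,
\]
\[
C_i=D\cap\{|L_i|<\tfrac12e^{-2N\delta}\},\qquad A_i=D\cap\{s\ge-1,\ h_i>\delta\}.
\]
Note that $|L_c^{N\delta\eps_c}|=e^{N\delta s}$. If $N$ is large enough, then
\begin{gather}
d_i\le d_0\quad\text{on }\overline D,\label{d1}\\
-\tfrac52\delta\le d_i\le-2\delta\quad\text{on $C_i$ and on }\Gamma_c\cap\overline D,\label{d2}\\
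\eps_i\log|L_i|\le-1\quad\text{on }A_i.\label{d3}
\end{gather}
Indeed, \eqref{d1} is the triangle inequality. On the sets in \eqref{d2} we have $|L_c^{N\delta\eps_c}L_i|\le\frac12e^{-2N\delta}$. On $A_i$ we have $|L_i|\le2e^{-Nh_i}+e^{-N\delta(s+2)}\le3e^{-N\delta}$.

For a finite set $J$ of tubes of $c$, let
\[
\sigma_J=\max_{i\in J\cup\{0\}}\Big(d_i+\sum_{j\in J\setminus\{i\}}\eps_j\log|L_j|\Big),
\]
\[
\psi_{c,J}=\begin{cases}\max(\sigma_J+\delta s,\,-1)&\text{where } s\ge-3,\\
\max(\sigma_J+\delta s,\,-6\delta)&\text{where } s<-3.\end{cases}
\]
By \eqref{edge}, at a point of $\Gamma_c\cap\overline D$ at most one $j\in J$ has $|L_j|<\mu_j$. Take the term of $\sigma_J$ with this index, or with index $0$ if there is none. By \eqref{d2} and \eqref{small}, $\sigma_J\ge-\frac52\delta-\frac14\delta>-3\delta$ at that point. So near $\Gamma_c\cap\overline D$ both formulas give $\sigma_J+\delta s$. Hence $\psi_{c,J}$ is continuous, plurisubharmonic and $\le0$.

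Since $\sigma_J\le d_0$, we have $\psi_{c,J}=-6\delta$ on $I_c$. Also $\psi_{c,\emptyset}\ge2\delta s\ge\eps_c\log|L_c|$. For a further tube $k$ of $c$, \eqref{d1} gives
\begin{equation}\label{add}
\psi_{c,J}+\eps_k\log|L_k|\le\psi_{c,J\cup\{k\}}\le\psi_{c,J}.
\end{equation}
We define $\psi_k$ as the sum of the $\psi_{c,J}$ over all strips $c\le k$, where $J$ is the set of tubes of $c$ up to step $k$. Then
\begin{equation}\label{step}
\psi_{k-1}+\eps_k\log|L_k|\le\psi_k\le\psi_{k-1}.
\end{equation}

\smallskip\noindent\emph{The choice of the data.}
Consider all pairs $(B,\delta)$ and $(B,c)$, where $B\subset D$ is a rational ball, $\delta\in\{2^{-4},2^{-5},\dots\}$, and $c$ is a positive integer. List them so that each occurs infinitely often. If the $k$-th pair is $(B,c)$, where $c<k$ is a strip and $B\subset I_c$, then step $k$ is a tube of $c$. Otherwise it is a strip, with $\delta_k=\delta$ if the pair is $(B,\delta)$, and $\delta_k=2^{-4}$ if not. In every case choose $b_k\in B$ with
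\[
\psi_{k-1}(b_k)>\sup_B\psi_{k-1}-2^{-k},\qquad \zeta_k\ne\zeta_l\ \text{ for } l<k.
\]

For a tube $k$ of $c$ we next choose the slope $t_k$. Let $\rho_c=e^{-3/\eps_c}$. On $\Gamma_c$ we have $|\zeta-\zeta_c|=\rho_c$, and so $|\zeta-\zeta_k|\ge\rho_c/2$. For an earlier tube $i$ of $c$,
\[
L_k-L_i=(t_i-t_k)(\zeta-\zeta_k)-L_i(b_k).
\]
Thus \eqref{edge} can fail only if $t_k$ is within $4\mu_i/\rho_c$ of the set traced by $t_i-L_i(b_k)/(\zeta-\zeta_k)$ for $|\zeta-\zeta_c|=\rho_c$. This set is a circle or a point. The slopes so excluded cover an area $O(\mu_i/\rho_c)$ of the unit disc, with an absolute constant.

At each tube step $i$ we take $\mu_i$ so small that this area, plus $\pi\mu_i^2$, is less than $2^{-i}$. Then the slopes that violate \eqref{sep} or \eqref{edge} have total area less than $1$. Choose $t_k$ among the remaining ones, avoiding also the finitely many for which $L_k(b_l)=0$ for some $l<k$.

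Finally choose, in this order, $\mu_k$, then $\eps_k$ satisfying \eqref{small} and \eqref{protect}, then $N_k$ if $k$ is a tube, and then $r_k$ satisfying \eqref{mod}.

Let $\psi=\lim\psi_k$. By \eqref{protect} and \eqref{step}, $\psi(b_k)\ge\psi_k(b_k)-2^{-k}$. Here $\psi_k(b_k)$ equals $\psi_{k-1}(b_k)$ for a tube and $\psi_{k-1}(b_k)-6\delta_k$ for a strip. In particular $\psi(b_1)\ge-\frac78$. So $\psi$ is plurisubharmonic and $U=\{\psi>-1\}$ is nonempty.

\begin{lemma}\label{dense}
Let $G\subset D$ be open and let $a<\sup_G\psi$.
\begin{itemize}
\item[a.] For each $\delta\in\{2^{-4},2^{-5},\dots\}$, infinitely many strips $c$ satisfy $\delta_c=\delta$, $b_c\in G$ and $\psi(b_c)>a-6\delta$.
\item[b.] If $G\subset I_c$, infinitely many tubes $i$ of $c$ satisfy $b_i\in G$ and $\psi(b_i)>a$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a rational ball $B\subset G$ with $\sup_B\psi>a$. At the steps $k$ that treat $(B,\delta)$, we have $\psi(b_k)>\sup_B\psi-2^{1-k}-6\delta$. At the steps $k>c$ that treat $(B,c)$, we have $\psi(b_k)>\sup_B\psi-2^{1-k}$.
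\end{proof}

For a tube $i$ of $c$, let $H_i=D\cap\{s_c\ge-1,\ h_i\ge1\}$, a closed subset of $D$. On $D\setminus H_i$ define
\[
f_i=\max(0,\ h_i+s_c-\delta_c)\ \text{ where } s_c\ge-1,\qquad f_i=0\ \text{ elsewhere}.
\]

\begin{lemma}\label{fi}
Each $f_i$ is continuous and plurisubharmonic on the open set $D\setminus H_i$, and this set contains $U$. The sum $f=\sum_if_i$ satisfies $0\le f\le-\psi<1$ on $U$.
\end{lemma}

\begin{proof}
The function $h_i+s_c$ is pluriharmonic on $\{s_c>-1\}\setminus H_i$, and $f_i$ vanishes near every point of $\{s_c=-1\}\setminus H_i$. This gives continuity and plurisubharmonicity.

Let $\psi^c$ be the decreasing limit of $\psi_{c,J}$ as $J$ exhausts the tubes of $c$, so that $\psi=\sum_c\psi^c$. Let $i\in J$. On $A_i$, every term of $\sigma_J$ with index other than $i$ is $\le-1$ by \eqref{d3}, and the term with index $i$ is $\le d_i\le-h_i$. Hence
\[
\psi^c\le\max(-h_i,-1)\quad\text{on }A_i .
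\]
Since $H_i\subset A_i$, it follows that $H_i\cap U=\emptyset$. It also follows that $f_i\le h_i\le-\psi^c$ on $A_i\cap U$.

If $i\ne j$ are tubes of $c$, then $\psi^c\le-1$ on $A_i\cap A_j$, again by \eqref{d3}. So the sets $A_i\cap U$ of one strip are disjoint. As $f_i=0$ off $A_i$, the $f_i$ belonging to $c$ add up to at most $-\psi^c$ on $U$. Now sum over $c$.
\end{proof}

The function $f$ is lower semicontinuous on $U$. By (F3), its regularization $f^*$ lies in $\FPSH(U)$, satisfies $0\le f^*\le1$, and equals $f$ off a pluripolar set. This is the function of Theorem \ref{main}.

\begin{lemma}\label{lines}
Let $B(x,3r_m)\subset D$ and $z\in B(x,r_m)$. For $|t|\le1$ put $\gamma_t(\theta)=z+r_me^{i\theta}(1,t)$, a point of $B(x,3r_m)$.
\begin{itemize}
\item[a.] If $|t-t_k|\ge\mu_k$ for all tubes $k$, then
\[
\psi\circ\gamma_t\ge\psi(x)-5\cdot2^{-m}
\]
outside a set of measure at most $\frac14$.
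\item[b.] Let $i$ be a tube of a strip $c>m$, and let $z\in I_c\cap C_i$. Then
\[
\psi\circ\gamma_{t_i}\ge\psi(x)-5\cdot2^{-m}-3\delta_c
\]
outside a set of measure at most $\frac14$. Moreover, $f_i\ge\delta_c/2$ at every point of the circle $\gamma_{t_i}$ that lies in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
a. On $\gamma_t$, each $L_k$ is an affine function of $r_me^{i\theta}$ whose leading coefficient has modulus at least $\mu_k$. For $k>m$ the mean of $\log|L_k|$ is therefore at least $\log(\mu_kr_m)\ge\log(\mu_kr_{k-1})$. By \eqref{small}, the nonpositive function $\Sigma=\sum_{k>m}\eps_k\log|L_k|$ has mean at least $-2^{-m}$. So $\Sigma\ge-4\cdot2^{-m}$ outside a set of measure at most $\frac14$. By \eqref{step} and \eqref{mod}, on the circle
\[
\psi\ge\psi_m+\Sigma\ge\psi(x)-2^{-m}+\Sigma.
\]

b. The function $L_i$ is constant on $\gamma_{t_i}$, so this circle lies in $C_i$. There \eqref{d2} gives, for $J\ni i$,
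\[
\psi_{c,J}\ge-3\delta_c+\eps_c\log|L_c|+\sum_{j\in J\setminus\{i\}}\eps_j\log|L_j|.
\]
Estimating the other strips as before, we obtain
\[
\psi\ge\psi_m-3\delta_c+\sum_{k>m,\ k\ne i}\eps_k\log|L_k|.
\]
By \eqref{sep}, $|t_i-t_k|\ge\mu_k$ for all tubes $k\ne i$. So the argument in a.\ applies.

By \eqref{small}, $|L_c(z)|<r_{c-1}/2$. Since $r_{c-1}\le r_m$, we get $|L_c|\ge r_{c-1}/2$ on the circle, and then $s_c\ge-\delta_c/4$ by \eqref{small} again. By \eqref{d2}, $h_i\ge\delta_c(s_c+2)$ there. Hence $f_i\ge\delta_c+(1+\delta_c)s_c\ge\delta_c/2$.
\end{proof}

An approximating net need not be bounded. We deal with this by the classical argument showing that approximately continuous functions are of Baire class one.

\begin{lemma}\label{bounded}
Let $g$ be real-valued and $\calf$-continuous on a nonempty set $V=B\cap\{\psi>a\}$. Then there are $a'>a$ and a ball $B'\subset B$ such that $B'\cap\{\psi>a'\}$ is nonempty and $g$ is bounded above on it.
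\end{lemma}

\begin{proof}
Fix $a'$ with $a<a'<\sup_B\psi$, and suppose that no ball $B'$ works. Starting from $B_0=B$, choose $x_j\in B_{j-1}\cap\{\psi>a'\}$ with $g(x_j)>j$. By Lemma \ref{circles} there is a ball $B_j\Subset B_{j-1}$ about $x_j$, of radius at most $1/j$, more than half of which lies in $\{g>j\}$.

The common point $z$ of the $B_j$ has $\psi(z)\ge a'$, so $z\in V$. It has a compact $\calf$-neighborhood on which $g$ is bounded. By Lemma \ref{circles} this neighborhood fills more than half of $B_j$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that such a net $(g_\alpha)$ exists on $V$. Apply Lemma \ref{bounded} to one of its members. After shrinking $B$, increasing $a$ and passing to a tail of the net, we have $0\le f\le g_\alpha\le M$ on $V$, with $M\ge1$. As $V$ has positive measure, there is $x_0\in V$ with $f(x_0)=f^*(x_0)$. Put
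\[
\eta=\tfrac13(\psi(x_0)-a),\qquad \beta=\eta/48,\qquad C=2M/\eta\ge1.
\]
Shrink $B$ about $x_0$ so that $f>f(x_0)-\beta$ on $V$. Fix a member $g$ of the net with $g(x_0)<f(x_0)+\beta$. By Lemma \ref{glue}, $g+C\psi$ is upper semicontinuous on $V'=B\cap\{\psi>a+\eta\}$.

On $V'$ consider
\[
\Lambda=f-2g+\tfrac1{12}\psi=f-2(g+C\psi)+(2C+\tfrac1{12})\psi .
\]
Since $g\ge f$, we have $\Lambda<-f(x_0)+\beta+\frac1{12}\psi$. Also $\Lambda(x_0)>-f(x_0)-2\beta+\frac1{12}\psi(x_0)$. So $\Lambda$ is bounded above, and
\begin{equation}\label{stay}
\Lambda(x)\ge\Lambda(x_0)-\beta\quad\Longrightarrow\quad\psi(x)>a+2\eta.
\end{equation}
Let $\tau_j=2^{-j-j_0}$, with $j_0$ so large that $16C\sum_{j\ge1}\tau_j\le\beta$, and let $\kappa_j=\tau_j/(200C)$.

\smallskip\noindent\emph{Nested balls.}
We construct strips $c_j$ and balls $B=B_0\Supset B_1\Supset\cdots$ with $B_j\subset I_{c_j}$, such that $S_j=\sup_{B_j\cap V'}\Lambda$ satisfies
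\begin{equation}\label{Sj}
S_j\ge S_{j-1}-16C\tau_j .
\end{equation}
Given $B_{j-1}$, choose $x_j\in B_{j-1}\cap V'$ with
\begin{equation}\label{nearmax}
\Lambda(x_j)>S_{j-1}-\tau_j/8 .
\end{equation}
By \eqref{Sj} for the earlier indices, $\Lambda(x_j)\ge\Lambda(x_0)-\beta$. So $\psi(x_j)>a+2\eta$ by \eqref{stay}.

Choose $m_j\ge j$ so large that $2^{-m_j}\le\kappa_j$, that $B(x_j,3r_{m_j})\subset B_{j-1}$, and that on $V'\cap B(x_j,3r_{m_j})$
\begin{equation}\label{near}
\sum_{i\le m_j}f_i>f(x_j)-\kappa_j,\qquad g+C\psi<g(x_j)+C\psi(x_j)+\kappa_j .
\end{equation}
This is possible because the $f_i$ are continuous and nonnegative, and $g+C\psi$ is upper semicontinuous.

Lemma \ref{dense}a gives a strip $c_j>m_j$ with $\delta_{c_j}=\tau_j$ such that the open set $G_0=B(x_j,r_{m_j})\cap I_{c_j}$ contains a point where $\psi>\psi(x_j)-7\tau_j$. Note that $G_0\subset I_{c_l}$ for all $l\le j$. For $l=1,\dots,j$ in turn, Lemma \ref{dense}b gives a tube $i>j$ of $c_l$ with $b_i\in G_{l-1}$ and $\psi(b_i)>\psi(x_j)-7\tau_j$. We put $G_l=G_{l-1}\cap C_i$, an open set containing $b_i$.

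Let $y_j\in G_j$ be the last of these points, and let $B_j\Subset G_j$ be a ball about $y_j$. Then $y_j\in V'$, and \eqref{near} gives
\[
\Lambda(y_j)\ge\Lambda(x_j)-3\kappa_j-7(2C+\tfrac1{12})\tau_j.
\]
Together with \eqref{nearmax} this proves \eqref{Sj}.

Let $z$ be the common point of the $B_j$. Since $x_j\to z$ and $\psi$ is upper semicontinuous, $z\in V'$. For every $j$, the point $z$ lies in $B(x_j,r_{m_j})\cap I_{c_j}$, and it lies in $C_i$ for infinitely many tubes $i$ of $c_j$.

\smallskip\noindent\emph{The contradiction.}
Let $W\subset V$ be a compact $\calf$-neighborhood of $z$ on which $g$ is upper semicontinuous. By Lemma \ref{circles} we can fix $j$ so large that each circle
\[
\gamma_t(\theta)=z+r_{m_j}e^{i\theta}(1,t),\qquad |t|\le1,
\]
lies in $W$ outside a set of measure at most $\frac14$. Write $\tau=\tau_j$ and $\kappa=\kappa_j$. Choose tubes $i_1<i_2<\cdots$ of $c_j$ with $z\in C_{i_\nu}$, such that the slopes $t_{i_\nu}$ converge to some $t$. By \eqref{sep}, $|t-t_k|\ge\mu_k$ for every tube $k$.

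Put $y=\gamma_t(\theta)$ and $y^\nu=\gamma_{t_{i_\nu}}(\theta)$. By Lemma \ref{lines}, for each $\nu$ the three conditions
\[
y^\nu\in W,\qquad \psi(y)\ge\psi(x_j)-5\kappa,\qquad\psi(y^\nu)\ge\psi(x_j)-5\kappa-3\tau
\]
hold together on a set of $\theta$ of measure at least $\frac14$. By Fatou's lemma, some $\theta$ satisfies them for infinitely many $\nu$. We keep this $\theta$ and these $\nu$. Then $y^\nu\to y$, so $y\in W$. All these points lie in $V'\cap B(x_j,3r_{m_j})$.

By \eqref{near}, $g(y)<g(x_j)+6C\kappa$. As $g|_W$ is upper semicontinuous, $g(y^\nu)<g(x_j)+6C\kappa$ for large $\nu$. On the other hand $i_\nu>m_j$, so \eqref{near} and Lemma \ref{lines}b give $f(y^\nu)>f(x_j)-\kappa+\tau/2$. Therefore
\begin{align*}
\Lambda(y^\nu)&>\Lambda(x_j)+\tfrac12\tau-\kappa-12C\kappa-\tfrac1{12}(5\kappa+3\tau)\\
&\ge\Lambda(x_j)+\tfrac14\tau-14C\kappa>\Lambda(x_j)+\tfrac18\tau>S_{j-1}.
\end{align*}
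This is impossible, because $y^\nu\in B_{j-1}\cap V'$.
\end{proof}

\begin{cor}\label{alln}
For every $n\ge2$ there is a bounded $\calf$-domain in $\CC^n$ that carries a bounded $\calf$-plurisubharmonic function which is not strongly $\calf$-plurisubharmonic on it.
\end{cor}

\begin{proof}
The $\calf$-components of $U$ are $\calf$-open by (F1). Approximating nets on all of them would combine, with the product order, into one on $U$. So $f^*$ fails to be strongly $\calf$-plurisubharmonic on some component $U_0$. For $n>2$, let $B''$ be the unit ball of $\CC^{n-2}$, and pull $f^*$ back to the $\calf$-component of $U_0\times B''$ that contains $U_0\times\{0\}$. An approximating net there would restrict to one on $U_0$.
\end{proof}

\begin{cor}\label{point}
Each set $V$ as in Theorem \ref{main} contains a point $z$ such that $f^*$ is upper semicontinuous on no $\calf$-neighborhood of $z$. In particular, on no $\calf$-neighborhood $K$ of $z$ is $f^*$ the limit of a decreasing net of plurisubharmonic functions defined near $K$.
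\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the constant net $f^*$. For the second statement, recall that decreasing limits preserve upper semicontinuity.
\end{proof}

\begin{remark}\label{local}
We have used the formal definition of \cite{EFW, Wie, EKW}, in which one net serves the whole domain. It is remarked in \cite{EFW, Wie} that this notion is $\calf$-local, and the introduction of \cite{EKW} describes it in local terms. We neither use nor prove this locality.

One may ask instead only for a net on \emph{some} $\calf$-neighborhood of each point. Theorem \ref{main} excludes all neighborhoods of the form $B\cap\{\psi>a\}$. Corollary \ref{point} excludes nets of ordinary plurisubharmonic functions on every neighborhood of certain points. Whether nets in $\FCPSH$ always exist on suitably chosen smaller $\calf$-neighborhoods is not decided here.
\end{remark}

\section{Positivity of the Monge-Amp\`ere operator along a closed positive current}\label{sec4}

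Let $T$ be a closed positive current of bidimension $(q,q)$ on an open set $\Omega\subset\CC^n$. Let $T_\eps=T*\rho_\eps$, where $\rho_\eps$ is a standard radial smoothing kernel. Products of locally bounded plurisubharmonic functions with $T$ are those of Bedford and Taylor. They are continuous along decreasing sequences of the functions \cite{BT1}, \cite[Chapter III, \S3]{De}.

In the next lemma it is the current that varies. The lemma is close to the slicing results of \cite{BT3}, which are applied to complex lines in \cite{EFW}. Its proof uses the well-known plurisubharmonic dependence of the Monge-Amp\`ere energy on parameters.

\begin{lemma}\label{conv}
Let $0\le p\le q$, and let $u_0,\dots,u_p$ be locally bounded plurisubharmonic functions on $\Omega$. Then, weakly as $\eps\to0$,
\[
u_0\,dd^cu_1\wedge\dots\wedge dd^cu_p\wedge T_\eps\longrightarrow u_0\,dd^cu_1\wedge\dots\wedge dd^cu_p\wedge T.
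\]
\end{lemma}

\begin{proof}
We use induction on $p$, for all $T$ at once. After wedging $T$ with constant strongly positive forms we may assume $q=p$. The measures $R_\eps=dd^cu_1\wedge\dots\wedge dd^cu_p\wedge T_\eps$ converge to $R=dd^cu_1\wedge\dots\wedge dd^cu_p\wedge T$. This is clear for $p=0$, and otherwise follows by applying $dd^c$ to the induction hypothesis.

The statement is local, so we work in a ball $B=B(0,r)\Subset\Omega$. Subtract constants so that $u_k\le-1$ on $B$, and replace $u_k$ by $\max(u_k,\varrho)$, where $\varrho=A(|x|^2-r^2)$. For large $A$ this changes nothing on $B(0,r/2)$. Now each $u_k-\varrho$ is nonnegative and has compact support in $B$. Put
\[
\Xi=\sum_{k=0}^p(u_k-\varrho)\,dd^cu_{k+1}\wedge\dots\wedge dd^cu_p\wedge(dd^c\varrho)^k .
\]
We claim that for some constant $C$ and all small $\eps$,
\begin{equation}\label{energy}
\int\Xi\wedge T_\eps\ge\int\Xi\wedge T-C\eps^2 .
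\end{equation}

Suppose first that the $u_k$ are smooth. Let $\omega$ be a nonnegative test function on $B$ that equals $1$ near the supports of the $u_k-\varrho$. Since
\[
dd^c\Xi=dd^cu_0\wedge\dots\wedge dd^cu_p-(dd^c\varrho)^{p+1},
\]
the form $dd^c\Xi+\omega(dd^c\varrho)^{p+1}$ is strongly positive. Let $m(x,b)=x+b$ and $\pi(x,b)=b$, and regard $T$ as a current in $(x,b)$ that is independent of $b$. For small $b$, the smooth function $e=\pi_*(m^*\Xi\wedge T)$ satisfies
\[
dd^ce=\pi_*(m^*dd^c\Xi\wedge T)\ge-\pi_*\big(m^*(\omega(dd^c\varrho)^{p+1})\wedge T\big).
\]
The right-hand side is a smooth form that does not involve the $u_k$. So $e+C|b|^2$ is plurisubharmonic near $0$, with $C$ depending only on $\omega$, $\varrho$ and $T$. The sub-mean value inequality for $e+C|b|^2$ gives \eqref{energy}.

In general, apply the smooth case to $u_k*\rho_\sigma$ minus the constant $\varrho*\rho_\sigma-\varrho$, and let $\sigma\to0$ with $\eps$ fixed. This proves the claim.

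By the induction hypothesis, the terms with $k\ge1$ in $\int\Xi\wedge T_\eps$ converge to the corresponding terms for $T$. So \eqref{energy} yields
\[
\liminf_{\eps\to0}\int(u_0-\varrho)R_\eps\ge\int(u_0-\varrho)R .
\]
As $u_0-\varrho$ is upper semicontinuous, every weak limit of $(u_0-\varrho)R_\eps$ is at most $(u_0-\varrho)R$. Comparing masses gives equality. Since also $\varrho R_\eps\to\varrho R$, the lemma follows.
\end{proof}

Let $U\subset\Omega$ be $\calf$-open, and let $f_1,\dots,f_p\in\FPSH(U)$ be finite, with $1\le p\le q$.

\begin{definition}
A set $O\subset U$ is \emph{admissible} if there are an open set $G\subset\Omega$ and a difference $\chi\ge0$ of bounded plurisubharmonic functions on $G$ such that $O=\{\chi>0\}$, and if $f_k=u_k-v_k$ on $O$ with $u_k,v_k$ bounded and plurisubharmonic on $G$. On such a set we put
\begin{equation}\label{def}
dd^cf_1\wedge\dots\wedge dd^cf_p\wedge T=\Big(\bigwedge_{k=1}^p(dd^cu_k-dd^cv_k)\wedge T\Big)\Big|_O ,
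\end{equation}
the right-hand side being expanded by multilinearity.
\end{definition}

Admissible sets are $\calf$-open Borel sets, and they cover $U$ by (F1) and (F2). The intersection of two of them is admissible, because differences of bounded plurisubharmonic functions form an algebra.

\begin{theorem}\label{positive}
For every closed positive current $T$, the current \eqref{def} is positive and does not depend on the choice of the $u_k$ and $v_k$. The currents defined on two admissible sets agree on their intersection.
\end{theorem}

\begin{proof}
Write $\Theta(T)=\bigwedge_k(dd^cu_k-dd^cv_k)\wedge T$. By Lemma \ref{conv}, $\chi\Theta(T_\eps)\to\chi\Theta(T)$ weakly. It therefore suffices to prove the assertions when $T$ is smooth.

Mixed products of bounded plurisubharmonic functions on an $\calf$-open set depend only on the values of the functions on that set. See \cite{BT2} and \cite[Corollary 3.4]{EKW} for $n$ factors. The case of $p$ factors follows by adding smooth ones. If also $f_k=u_k'-v_k'$ on $O$, then $u_k+v_k'=u_k'+v_k$ on $O$. Writing the two representations as
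\[
(u_k+v_k')-(v_k+v_k')\quad\text{and}\quad(u_k'+v_k)-(v_k+v_k')
\]
gives independence of the choices, and with it agreement on intersections.

Let $z\in O\setminus\bigcup_kE(f_k)$. Choose $\phi$ and $r$ as in the proof of Theorem \ref{brelot}, for a compact $\calf$-neighborhood $K\subset O$ of $z$ on which all $f_k$ are continuous. Put $O_z=B(z,r/2)\cap\{\phi>-\frac12\}$. For each $\lambda>0$, \eqref{ux} shows that $O_z$ is covered by finitely many balls, in each of which every $f_k+\lambda\phi$ agrees on $O_z$ with a bounded plurisubharmonic function. By the independence just proved,
\[
\bigwedge_{k=1}^p(dd^cu_k-dd^cv_k+\lambda\,dd^c\phi)\wedge T\ge0\quad\text{on }O_z .
\]
Letting $\lambda\to0$ gives $\Theta(T)\ge0$ on $O_z$. By (F1) and (F4), countably many $O_z$ cover $O$ up to a pluripolar set. Since $T$ is smooth, $\Theta(T)$ puts no mass on pluripolar sets. Hence $\Theta(T)\ge0$ on $O$.
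\end{proof}

\begin{remark}
The currents \eqref{def} patch together on any countable union of admissible sets. For $T=1$ and $p=n$, such a union exhausts $U$ up to a pluripolar set, and one recovers \cite[Theorem 4.6]{EKW}. For ordinary plurisubharmonic functions, plurifine locality relative to a current is developed in \cite{Vu}. What Theorem \ref{positive} adds is positivity for $\calf$-plurisubharmonic functions, including at the points of Corollary \ref{point}.
\end{remark}

\begin{thebibliography}{EFW}

\bibitem[BT1]{BT1} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BT2]{BT2} E. Bedford and B. A. Taylor, \emph{Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. 72 (1987), 225--251.

\bibitem[BT3]{BT3} E. Bedford and B. A. Taylor, \emph{Plurisubharmonic functions with logarithmic singularities}, Ann. Inst. Fourier 38 (1988), 133--171.

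\bibitem[De]{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem[EFW]{EFW} M. El Kadiri, B. Fuglede and J. Wiegerinck, \emph{Plurisubharmonic and holomorphic functions relative to the plurifine topology}, J. Math. Anal. Appl. 381 (2011), 706--723.

\bibitem[EKW]{EKW} M. El Kadiri and J. Wiegerinck, \emph{Plurifinely plurisubharmonic functions and the Monge Amp\`ere operator}, arXiv:1209.3127.

\bibitem[EW1]{EW1} S. El Marzguioui and J. Wiegerinck, \emph{The pluri-fine topology is locally connected}, Potential Anal. 25 (2006), 283--288.

\bibitem[EW2]{EW2} S. El Marzguioui and J. Wiegerinck, \emph{Continuity properties of finely plurisubharmonic functions and pluripolarity}, Indiana Univ. Math. J. 59 (2010), 1793--1800; arXiv:0906.2081.

\bibitem[Er]{Er} P. Erd\H os, \emph{The dimension of the rational points in Hilbert space}, Ann. of Math. 41 (1940), 734--736.

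\bibitem[TVH]{TVH} N. V. Trao, H. Viet and N. X. Hong, \emph{Approximation of plurifinely plurisubharmonic functions}, arXiv:1605.03309.

\bibitem[Vu]{Vu} D.-V. Vu, \emph{Relative non-pluripolar products of currents}, arXiv:2004.11111.

\bibitem[Wie]{Wie} J. Wiegerinck, \emph{Plurifine potential theory}, Ann. Polon. Math. 106 (2012), 275--292.

\end{thebibliography}

\end{document}
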